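\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}

\title{Sharp Constants for Comparing Sums of Independent\\
Identically Distributed Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For partial sums of independent identically distributed random vectors in a
Banach space, and $j\le k$, we prove that
$\Pr(\|S_j\|>2t)\le 3\Pr(\|S_k\|>t)$ and
$\Pr(\|S_j\|>17t/6)\le 2\Pr(\|S_k\|>t)$. In each inequality the number $2$ is
best possible. We show in several cases, but not in all, that both constants
can equal $2$ at once. We also obtain corresponding maximal inequalities.
\end{abstract}

{\renewcommand{\thefootnote}{}%
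\footnotetext{A.M.S.\ (2020) subject classification: 60E15, 60G50.}}

The starting point of this paper is a theorem of Montgomery-Smith \cite{M}.
Let $X_1,X_2,\dots$ be independent identically distributed (i.i.d.) random
variables with values in a separable Banach space, and put
$S_k=X_1+\dots+X_k$. He proved that
\begin{equation}\label{main}
 \Pr(\|S_j\|>c_2t)\le c_1\Pr(\|S_k\|>t)\qquad(1\le j\le k,\ t>0)
\end{equation}
with $(c_1,c_2)=(3,10)$, extending an inequality for two summands from
\cite{dPM}. No symmetry or integrability is assumed. Lata{\l}a \cite{L}
obtained the pairs $(4,5)$ and $(2,7)$, and found the sharp pair $(2,3/2)$ for
$j=1$, $k=2$. (We quote his results from \cite{M} and \cite{HM}.) We know of no
later improvement. Here we find the least possible value of each of the two
constants.

\begin{theorem}\label{t1}
Inequality \eqref{main} holds with $(c_1,c_2)=(3,2)$, and also with
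$(c_1,c_2)=(2,17/6)$.
\end{theorem}

Neither occurrence of $2$ can be lowered, however large the other constant is
made, even for real random variables. If $X_1$ is a symmetric random sign, then
$\Pr(S_1\ne0)=1$ and $\Pr(S_2\ne0)=1/2$, so $c_1\ge2$. If $X_1$ equals $2-1/k$
with probability $\epsilon$ and $-1/k$ otherwise, then
$\Pr(|S_k|>1)=O(\epsilon^2)$, while $S_j=2-j/k$ with probability of order
$\epsilon$. So $c_2\ge2-j/k$ for given $j$ and $k$, and a universal $c_2$ is at
least $2$.

The best conceivable result is therefore the pair $(2,2)$. We have not been
able to prove or disprove it in general. We do prove it in the following cases.

\begin{theorem}\label{t2}
Let $1\le j\le k$, and let $l$ be the remainder when $k$ is divided by $j$. If
$l=0$, then \eqref{main} holds with $(c_1,c_2)=(2,2-j/k)$. It holds with
$(c_1,c_2)=(2,2)$ under any one of these conditions:
\begin{enumerate}
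\item[\rm(A)] $l$ divides $j$;
\item[\rm(B)] $l\le\epsilon_0k$, where $\epsilon_0>0$ is a universal constant;
\item[\rm(C)] $\Pr(\|S_k\|>t)<1/8$.
\end{enumerate}
\end{theorem}

The first statement contains Lata{\l}a's sharp inequality for two summands, and
its value of $c_2$ is optimal whenever $j$ divides $k$. Condition (B) covers all
$j\le\epsilon_0k$ and all $j\ge(1-\epsilon_0)k$.

\bigskip

We begin with some reductions. We regard the space as real, and a
\emph{functional} is a linear functional of norm at most one. We may assume
that $X_1$ takes finitely many values. Indeed, if \eqref{main} fails, choose
$t'>t$ with $\Pr(\|S_j\|>c_2t')>c_1\Pr(\|S_k\|>t)$, and approximate $X_1$ in
probability by simple random variables. The resulting sums satisfy
\[
 \liminf_n\Pr(\|S^{(n)}_j\|>c_2t')\ge\Pr(\|S_j\|>c_2t'),\qquad
 \limsup_n\Pr(\|S^{(n)}_k\|>t')\le\Pr(\|S_k\|>t).
\]
So \eqref{main} fails at $t'$ for large $n$, and condition (C) is preserved.
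By scaling we may take $t=1$. From now on all random variables in the proofs
take finitely many values, and a \emph{value} means one of positive
probability. Empty sums are zero, and $T_0,T_1,\dots$ always denote the partial
sums of real i.i.d.\ random variables.

The next definition adapts the concentration points of \cite{M}. A number $b$
is a \emph{$\gamma$-centre} of a real random variable $X$ if
$\Pr(|X-b|\le1)>\gamma$. A \emph{centre} is a $1/2$-centre. Three facts are
immediate.
\begin{enumerate}
\item[(a)] Two centres of the same random variable differ by at most $2$.
\item[(b)] If $X$ and $Y$ are independent and $b$ is a $\gamma$-centre of
$X+Y$, then $b-y$ is a $\gamma$-centre of $X$ for some value $y$ of $Y$.
\item[(c)] If $\Pr(\|x+V\|\le1)>\gamma$ and $f$ is a functional with
$f(x)=-\|x\|$, then $\|x\|$ is a $\gamma$-centre of $f(V)$.
\end{enumerate}
Our first lemma takes the place of Corollary~3 of \cite{M}, and halves its
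constant.

\begin{lemma}\label{fourier}
Let $k\ge1$ and $m\ge0$. If $0$ is a $2/3$-centre of $T_k$ and $b$ is a
$2/3$-centre of $T_m$, then $|b|<\frac32(1+m/k)$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the characteristic function of $T_1$. For $0\le s\le\pi/3$,
\[
 \operatorname{Re}\bigl(e^{-isb}\varphi(s)^m\bigr)=\E\cos\bigl(s(T_m-b)\bigr)
 \ge\tfrac12\Pr(|T_m-b|\le1)-\Pr(|T_m-b|>1)>0,
\]
and likewise $\operatorname{Re}\varphi(s)^k>0$. Thus $\varphi$ has no zero on
$[0,\pi/3]$, and has there a continuous argument $\theta$ with $\theta(0)=0$.
By continuity, $|m\theta(s)-sb|<\pi/2$ and $|k\theta(s)|<\pi/2$ on the whole
interval. At $s=\pi/3$ these give $\frac\pi3|b|<\frac\pi2(1+m/k)$.
\end{proof}

At the level $1/2$ a different argument is needed.

\begin{lemma}\label{balance}
Let $X$ and $Y$ be independent real random variables, and let $a$ be a centre
of $X+Y$. If all centres of $X$ are at least $\alpha$, then
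\[ \Pr(Y\le a-\alpha)>\Pr(Y>a-\alpha+2). \]
If they are all at most $\alpha$, then $\Pr(Y\ge a-\alpha)>\Pr(Y<a-\alpha-2)$.
\end{lemma}

\begin{proof}
For real $y$ put $F(y)=\Pr(|X+y-a|\le1)-1/2$. Then $\E F(Y)>0$, so
$\Delta=\max F$ is positive. Also
\begin{equation}\label{far}
 F(y)+F(y')\le0\qquad\text{if }|y-y'|>2,
\end{equation}
because the two events involved are disjoint. If $F(y)>0$, then $a-y$ is a
centre of $X$, so $y\le a-\alpha$. In particular this holds where $F=\Delta$.
Hence $F(y)\le0$ for $y>a-\alpha$, and $F(y)\le-\Delta$ for $y>a-\alpha+2$.
Therefore
\[ 0<\E F(Y)\le\Delta\bigl(\Pr(Y\le a-\alpha)-\Pr(Y>a-\alpha+2)\bigr). \]
The second statement follows by changing signs.
\end{proof}

\begin{corollary}\label{four}
If $0$ is a centre of $T_k$, then all centres of $T_0,\dots,T_k$ lie in
$[-4,4]$.
\end{corollary}

\begin{proof}
These centres form a finite union of compact intervals. Let $\sigma$ be their
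largest modulus, and suppose that $\sigma>4$. Changing signs if necessary, we
may assume that $\sigma$ is a centre of $T_m$, where $m\le k$.

Suppose first that $m\ge k/2$, and let $Y$ be an independent copy of $T_{k-m}$.
By (a), all centres of $T_m$ are at least $\sigma-2$. Lemma~\ref{balance},
applied to $T_m+Y$ with $a=0$, gives
\[ \Pr(Y<-2)\ge\Pr(Y\le2-\sigma)>\Pr(Y>4-\sigma)\ge\Pr(Y\ge0). \]
But $T_{2m-k}+Y$ is distributed as $T_m$, and all centres of $T_{2m-k}$ are at
most $\sigma$. The second part of the lemma, with $a=\alpha=\sigma$, gives
$\Pr(Y\ge0)>\Pr(Y<-2)$, a contradiction.

Now suppose that $m<k/2$. Let $U,U'$ be independent copies of $T_m-\sigma+1$,
and put
\[ F(s)=\Pr(|s+2\sigma-2+T_{k-2m}|\le1)-1/2 . \]
Then $\E F(U+U')>0$, so $\Delta=\max F>0$, and \eqref{far} holds. If $F(s)>0$,
then $2-2\sigma-s$ is a centre of $T_{k-2m}$, so $s\le2-\sigma<-2$. Thus
$F\le0$ on $[-2,\infty)$ and $F\le-\Delta$ on $[0,\infty)$.

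Since $\Pr(U\ge0)>1/2$, the law of $U$ is the average of the laws of two random
variables $G$ and $N$, with $G\ge0$. Take $G,N$ and copies $G',N'$ of them, all
independent. Then
\[ 4\,\E F(U+U')=\E\bigl[F(G+G')+F(G+N')+F(N+G')+F(N+N')\bigr]. \]
The first term in the bracket is at most $-\Delta$, and each of the others is
at most $\Delta$. Moreover, two of the other three always have a non-positive
sum. If $N'<-2$, take the third and fourth, by \eqref{far}. If $N<-2$, take the
second and fourth. Otherwise take the second and third. So the bracket is never
positive, which is again a contradiction.
\end{proof}

The main tool is to cut the sum into blocks and replace the law of a block by
an extremal one. The idea of maximizing over the weights comes from the proof
of Tur\'an's theorem by Motzkin and Straus \cite{MS}. The use of Tur\'an-type
arguments for sums of two i.i.d.\ vectors goes back to Katona and Sidorenko;
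see \cite{LM}.

\begin{lemma}\label{opt}
Let $C\ge2$, $c>0$ and $1\le a\le r$. Let $Y_1,\dots,Y_r$ be i.i.d.\ and
independent of the pair $(U,V)$, and suppose that
\begin{equation}\label{fail}
 \Pr(\|Y_1+\dots+Y_a+U\|>c)>C\Pr(\|Y_1+\dots+Y_r+V\|>1).
\end{equation}
Then the common law of the $Y_i$ can be changed, leaving that of $(U,V)$
alone, so that \eqref{fail} still holds and all values $y,y'$ of $Y_1$ satisfy
\begin{enumerate}
\item[\rm(i)] $\Pr(\|y+Y_2+\dots+Y_r+V\|>1)<1/C$;
\item[\rm(ii)] $\|y-y'\|\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write \eqref{fail} as $q>Cp$. Among the laws carried by the finite set of
original values of $Y_1$, choose a law $\nu$ that maximizes $q-Cp$. Then
\eqref{fail} still holds. Let $\nu(\{y\})>0$, and let $q_y,p_y$ be the two
probabilities in \eqref{fail} conditioned on $Y_1=y$. The measure
$(1-\epsilon)\nu+\epsilon\delta_y$ is a probability for small $\epsilon$ of
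either sign. Differentiating at $\epsilon=0$, we get $a(q_y-q)=Cr(p_y-p)$. Hence
\[ Cp_y=Cp+\frac ar(q_y-q)<\Bigl(1-\frac ar\Bigr)q+\frac ar\,q_y\le1, \]
which is (i). Since $p_y+p_{y'}<1$, some value $v$ of $Y_2+\dots+Y_r+V$
satisfies both $\|y+v\|\le1$ and $\|y'+v\|\le1$. This gives (ii).
\end{proof}

\begin{corollary}\label{block}
Let $C\ge2$, $c>0$ and $r\ge1$. Let $Y_1,\dots,Y_r$ be i.i.d.\ and independent
of $Z$. If
\[ \Pr(\|Y_1\|>c)>C\Pr(\|Y_1+\dots+Y_r+Z\|>1), \]
then for some functional $f$, the variable $f(Z)$ has a $(1-1/C)$-centre
greater than $c+(r-1)(c-2)$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{opt} with $a=1$, $U=0$ and $V=Z$. By \eqref{fail}, the new law
has a value $x$ with $\|x\|>c$. Choose $f$ with $f(x)=-\|x\|$. By (ii), every
value $y$ satisfies $f(y)<2-c$. By (i), (c) and (b), there are values
$y_2,\dots,y_r$ such that $\|x\|-f(y_2)-\dots-f(y_r)$ is a $(1-1/C)$-centre of
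$f(Z)$.
\end{proof}

Write $k=rj+l$ with $0\le l<j\le k$, so that $l<k/(r+1)\le k/2$. Cutting $S_k$
into $r$ blocks of length $j$ and one of length $l$, we obtain the following
for $C\ge2$.
\begin{equation}\label{rem}
\begin{gathered}
 \text{If }\Pr(\|S_j\|>2)>C\Pr(\|S_k\|>1),\text{ then for some functional }f,\\
 f(S_l)\text{ has a }(1-1/C)\text{-centre greater than }2 .
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t1}]
Suppose first that the pair $(3,2)$ fails. Then $\Pr(\|S_k\|>1)<1/3$, so
Lemma~\ref{fourier} applies to $T_m=f(S_m)$ for every functional $f$. Together
with \eqref{rem}, it gives $2<\frac32(1+l/k)$, that is, $l>k/3$. This forces
$r=1$. So $j=k-l$, and $n=k-2l$ satisfies $0<n<l$.

Cut the sum into three blocks $Z_1,Z_2,Z_3$ of length $n$ and two blocks
$W_1,W_2$ of length $l-n$, in such a way that
\[ S_j=Z_1+Z_2+W_1,\qquad S_k-S_j=Z_3+W_2 . \]
Change the law of the $Z_i$ by Lemma~\ref{opt}, with $C=3$. Corollary~\ref{block},
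applied with $r=1$ to the two sums just displayed, now gives a functional $f$
such that $f(Z_3+W_2)$ has a $2/3$-centre $b>2$. Thus the independent variables
$f(Z_2+W_1)$ and $f(Z_3+W_2)$ both exceed $1$ with probability greater than
$4/9$. If a value $z$ of $Z_1$ had $f(z)\ge-1$, then
\[ \Pr(\|z+Z_2+Z_3+W_1+W_2\|>1)>4/9, \]
contrary to (i). So $f(z)<-1$ for every value $z$. By (b), $f(W_2)$ has a
$2/3$-centre greater than $3$. But $W_2$ is still distributed as the original
$S_{l-n}$, so this contradicts Lemma~\ref{fourier}.

\medskip

Now suppose that the pair $(2,17/6)$ fails. Then $j<k$ and
$\Pr(\|S_k\|>1)<1/2$. This time put $n=\min(j,k-j)$, and write $k=rn+l$ with
$r\ge2$ and $0\le l<n$. Cut the sum as
\[ S_k=Y_1+\dots+Y_r+Z_0,\qquad Y_i=Z_i+W_i, \]
where $Z_0,\dots,Z_r$ have length $l$ and $W_1,\dots,W_r$ have length $n-l$.
We arrange that $S_j=Y_1$ if $j\le k/2$, and that
$S_j=Y_1+\dots+Y_{r-1}+Z_0$ if $j>k/2$.

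Change the law of $Z_0,\dots,Z_r$ by Lemma~\ref{opt}, with $C=2$. Let $z$ be a
value of $Z_0$, and choose $f$ with $f(z)=-\|z\|$. By (ii), every value $z'$
satisfies $f(z')\le2-\|z\|$. By (i), (c) and (b), $f(W_1+\dots+W_r)$ has a
centre that is at least $\|z\|+r(\|z\|-2)$. Since $W_1+\dots+W_r$ is
distributed as an original partial sum, this number is at most $4$ by
Corollary~\ref{four}. Therefore
\begin{equation}\label{zbound}
 \|Z_0\|\le2+\frac2{r+1}\le\frac83 .
\end{equation}
The $Y_i$ are still i.i.d.\ and independent of $Z_0$. There are two cases.

If $j\le k/2$, then Corollary~\ref{block} gives a functional $f$ such that
$f(Z_0)$ has a centre greater than $17/6+5/6=11/3$. This contradicts
\eqref{zbound}.

If $j>k/2$, apply Lemma~\ref{opt} a second time, now to $Y_1,\dots,Y_r$, with
$a=r-1$ and $U=V=Z_0$. Then apply Corollary~\ref{block} to the two independent
summands $Y_1+\dots+Y_{r-1}+Z_0$ and $Y_r$. We obtain a functional $f$ with
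$\Pr(f(Y_r)>11/6)>1/2$. Fix a value $y$ with $f(y)>11/6$. By (ii), $f(Y_i)>-1/6$
always. Let $\epsilon_i=1$ if $f(Y_i)>11/6$, and $\epsilon_i=-1$ otherwise. Then
$f(Y_i)>5/6+\epsilon_i$, and so
\[
 f(y+Y_2+\dots+Y_r+Z_0)>
 \frac{11}6+\frac56(r-1)+\sum_{i=2}^r\epsilon_i-2-\frac2{r+1}.
\]
The right side is at least $1$ if $r=2$ and $\epsilon_2=1$, or if $r\ge3$ and
$\sum_{i=2}^r\epsilon_i\ge0$. The signs are independent and biased towards
$+1$, so in either case this has probability at least $1/2$. That contradicts
(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Write $k=rj+l$. If $l=0$ and the pair $(2,2-1/r)$ fails, then
Corollary~\ref{block} shows that the constant $Z=0$ has a centre greater than
$2-1/r-(r-1)/r=1$, which is absurd. So let $l\ge1$, and suppose that
$\Pr(\|S_j\|>2)>2p$, where $p=\Pr(\|S_k\|>1)$.

Assume (A). Cut the sum into $s=k/l$ blocks $Z_1,\dots,Z_s$ of length $l$, and
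change their law by Lemma~\ref{opt}. Regroup them into $r$ sums of $j/l$ blocks,
with one block left over. Corollary~\ref{block} gives a functional $f$ with
$\Pr(f(Z_1)>1)>1/2$. Fix a value $z$ with $f(z)>1$. Let $\epsilon_i=1$ if
$f(Z_i)>1$, and $\epsilon_i=-1$ otherwise. By (ii), $f(Z_i)>\epsilon_i$. Hence
$f(z+Z_2+\dots+Z_s)>1$ whenever $\sum_{i=2}^s\epsilon_i\ge0$. This has
probability at least $1/2$, contrary to (i).

For the other two cases we keep the original law. By \eqref{rem}, there is a
functional $f$ such that the sums $T_m=f(S_m)$ satisfy
\begin{equation}\label{Tl}
 \Pr(T_l>1)>1/2,\qquad \Pr(|T_k|>1)\le p<1/2 .
\end{equation}

For (B), put $Q(\xi,\lambda)=\sup_x\Pr(x\le\xi\le x+\lambda)$. The
Kolmogorov--Rogozin inequality \cite{R} gives a universal $K$ such that, for
real i.i.d.\ $\xi_i$ and $0<\lambda\le L$,
\[ Q(\xi_1+\dots+\xi_N,L)\,\sqrt{N\bigl(1-Q(\xi_1,\lambda)\bigr)}\le KL/\lambda . \]
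Fix an integer $N\ge10$ with $64K^2/N<0.01$, and let $\epsilon_0=1/N$. If
$Nl\le k$, then $Q(T_{Nl},2)>1/2$ by (b), so $Q(T_l,1/2)>0.99$. By \eqref{Tl},
an interval of length $1/2$ that contains $T_l$ with probability greater than
$0.99$ must meet $(1,\infty)$. So $\Pr(T_l>1/2)>0.99$, and
$\Pr(T_{10l}>5)>0.9$. But $T_{10l}$ has a centre by (b), and this centre is at
most $4$ by Corollary~\ref{four}. This is a contradiction.

Finally assume (C). Let $D$ be the largest of the numbers $\Pr(\pm T_m>1)$ with
$m\le k/2$, and let $m$ attain it. By \eqref{Tl}, $D>1/2$. By independence and
Theorem~\ref{t1},
\[ D^2\le\Pr(|T_{2m}|>2)\le3p<3/8, \]
so $D<2/3$. Now apply \eqref{rem} to the real sums $T_{2m}$ and $T_k$, with
$C=1/(1-D)$. Its conclusion would contradict the definition of $D$, so its
hypothesis is false. Hence $D^2\le p/(1-D)$. But $D^2(1-D)$ increases on
$[1/2,2/3]$, so $p\ge1/8$, a contradiction.
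\end{proof}

In view of Theorem~\ref{t2}, it is tempting to guess that \eqref{main} always
holds with $c_2=2-j/k$ and a universal $c_1$. This is false. The use of residues
in the following example is borrowed from a hypergraph construction of Bohman,
Frieze, Mubayi and Pikhurko \cite{BFMP}.

Let $r\ge2$ and $k=r^2$. Let $N$ be a large multiple of $r$, and let $\delta>0$
be small. For each $(k-1)$-element set $A\subset\{1,\dots,N\}$ define
\[
 v_A(i)=\begin{cases}
 (1+1/k+\delta)/(k-1)&\text{if }i\in A,\\
 -1/k+k\delta&\text{if }i\notin A\text{ and }r\text{ divides }i+\sum_{a\in A}a,\\
 -1/k-\delta&\text{otherwise.}
 \end{cases}
\]
Let $I_1,I_2,\dots$ be independent and uniform on $\{1,\dots,N\}$, and let
$X_n=(v_A(I_n))_A$, with the supremum norm. If $I_1,\dots,I_{k-1}$ are distinct,
then $\|S_{k-1}\|>1+1/k$.

Suppose that $I_1,\dots,I_k$ are distinct, meet every residue class modulo $r$,
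and have a sum not divisible by $r$. Let $s$ of them lie in $A$. The coordinate
of $S_k$ indexed by $A$ equals $1$ if $s=k-1$. It lies in $[-1,-1+k^2\delta]$ if
$s=0$. In all other cases it tends to $-1+2s/(k-1)\in(-1,1)$ as $\delta\to0$.
So $\|S_k\|\le1$ when $\delta$ is small enough. Letting $N\to\infty$, we see
that \eqref{main} with $j=k-1$ and $c_2=2-j/k$ requires
\[ 1/c_1\le1/r+r(1-1/r)^{r^2}, \]
and the right side tends to zero with $1/r$.

\bigskip

We turn to the maximal inequality. Its constants were $(9,30)$ in \cite{M}, and
were improved to $(4,6)$ and $(2,8)$ in \cite{L}.

\begin{corollary}\label{max}
For $k\ge1$ and $t>0$,
\[ \Pr\Bigl(\max_{1\le j\le k}\|S_j\|>c_2t\Bigr)\le c_1\Pr(\|S_k\|>t) \]
whenever $(c_1,c_2)$ is one of the pairs $(2,4)$, $(3,3)$ and $(18,2)$.
\end{corollary}

\begin{proof}
The same reductions apply, so let $t=1$, and assume that
$p=\Pr(\|S_k\|>1)<1/c_1$. It is enough to show that, for every functional $f$
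and every $m<k$, the variable $T_m=f(S_m)$ has no $(1-1/c_1)$-centre greater
than $c_2$. For then, by (c), $\Pr(\|x+S_m\|>1)\ge1/c_1$ whenever $\|x\|>c_2$.
If $\tau$ is the first index with $\|S_\tau\|>c_2$, it follows that
\[ \Pr(\tau=j)\le c_1\Pr(\tau=j\text{ and }\|S_k\|>1)\qquad(1\le j\le k), \]
and we sum over $j$, as in the usual proof of Ottaviani's inequality.

For the pairs $(2,4)$ and $(3,3)$, the required statement follows from
Corollary~\ref{four} and Lemma~\ref{fourier} respectively.

For the pair $(18,2)$, suppose that $\Pr(T_m>1)>17/18$. If $m\le k/2$, then
Theorem~\ref{t1} gives $(17/18)^2<\Pr(|T_{2m}|>2)\le3p<1/6$, which is false. So
$n=k-m$ satisfies $1\le n<m$. Let $-\sigma$ be a median of $T_n$. By
independence, $\Pr(T_m>1+\sigma)\le2\Pr(T_k>1)<1/9$. Hence
$\Pr(1<T_m\le1+\sigma)>5/6$, and in particular $\sigma>0$. The variables
$T_i'=T_i-(1+\sigma/2)i/m$ are again partial sums of an i.i.d.\ sequence, and
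\[
 \Pr(|T'_m|>\sigma/2)<1/6,\qquad
 \Pr(|T'_n|>\sigma)\ge\Pr(T_n\le-\sigma)\ge1/2 .
\]
This contradicts Theorem~\ref{t1} with the pair $(3,2)$.
\end{proof}

The two examples after Theorem~\ref{t1} show that the least possible value of
each constant in Corollary~\ref{max} is also $2$. Whether the pair $(2,2)$ is
always admissible, in \eqref{main} or in the maximal inequality, is left open.
For \eqref{main}, a counterexample would need $1/8\le\Pr(\|S_k\|>t)<1/2$, and
the first case not decided by Theorem~\ref{t2} is $j=3$, $k=5$.

\begin{thebibliography}{BFMP}

\bibitem[BFMP]{BFMP} T.~Bohman, A.~Frieze, D.~Mubayi and O.~Pikhurko,
Hypergraphs with independent neighborhoods,
\emph{Combinatorica} 30 (2010), 277--293.

\bibitem[dP--M]{dPM} V.H.~de la Pe\~na and S.J.~Montgomery-Smith,
Bounds on the tail probability of U-statistics and quadratic forms,
\emph{Bull. Amer. Math. Soc.} 31 (1994), 223--227.

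\bibitem[H--M]{HM} P.~Hitczenko and S.J.~Montgomery-Smith,
Measuring the magnitude of sums of independent random variables,
\emph{Ann. Probab.} 29 (2001), 447--466; arXiv:math/9909054.

\bibitem[L]{L} R.~Lata{\l}a, Warsaw University preprint (1993), as reported in
\cite{M} and \cite{HM}.

\bibitem[L--M]{LM} J.~Li and M.~Madiman,
A combinatorial approach to small ball inequalities for sums and differences,
arXiv:1601.03927.

\bibitem[M]{M} S.J.~Montgomery-Smith,
Comparison of sums of independent identically distributed random variables,
\emph{Probab. Math. Statist.} 14 (1993), 281--285; arXiv:math/9310214.

\bibitem[M--S]{MS} T.S.~Motzkin and E.G.~Straus,
Maxima for graphs and a new proof of a theorem of Tur\'an,
\emph{Canad. J. Math.} 17 (1965), 533--540.

\bibitem[R]{R} B.A.~Rogozin,
On the increase of dispersion of sums of independent random variables,
\emph{Theory Probab. Appl.} 6 (1961), 97--99.

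\end{thebibliography}
\end{document}
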